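\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Pc}{\mathcal P}
\newcommand{\gf}{\mathfrak g}
\newcommand{\kf}{\mathfrak k}
\newcommand{\nf}{\mathfrak n}
\newcommand{\pf}{\mathfrak p}
\newcommand{\qf}{\mathfrak q}
\newcommand{\rf}{\mathfrak r}
\newcommand{\slf}{\mathfrak s}
\newcommand{\Ps}{\mathsf P}
\newcommand{\Lin}{\mathscr L}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ee}{\mathrm e}
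\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{oss}[deff]{Remark}
\theoremstyle{plain}
\newtheorem{teo}[deff]{Theorem}
\newtheorem*{teo*}{Theorem}
\newtheorem{lem}[deff]{Lemma}
\newtheorem{prop}[deff]{Proposition}
\newtheorem{cor}[deff]{Corollary}

\title[Uniformly Bounded Spaces of Holomorphic Sections]{Uniformly Bounded Spaces of Holomorphic Sections on Symmetric Siegel Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be an irreducible symmetric Siegel domain of rank $r$ and Peirce constant $a$, and let $G$ be the universal covering of its M\"obius group. For every irreducible homogeneous Hermitian holomorphic vector bundle on $D$, we determine all the reproducing kernel Hilbert spaces of sections in which $G$ acts by a uniformly bounded representation.

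This yields the uniformly bounded counterpart of the classification of Enright--Howe--Wallach and Jakobsen: an irreducible lowest weight module is uniformly bounded if and only if either it is unitarizable, or the weights of a long coroot on its lowest $K$-type all exceed $a(r-1)/2$. The rigidity found by Arazy and Fisher for scalar functions therefore fails for vector bundles, in an exactly determined range. We also describe the Dirichlet-type spaces on all irreducible symmetric Siegel domains.
\end{abstract}
\maketitle

\section{Introduction}

Consider the unit disc in $\C$ and the weighted action
\[
U_s(\phi)f=(f\circ\phi^{-1})\,[(\phi^{-1})']^{s/2}
\]
of (the universal covering of) its M\"obius group. For $s>0$, this action is unitary in the reproducing kernel Hilbert space (RKHS) $\Ac_s$ with kernel $(1-z\overline{z'})^{-s}$. This scale contains the weighted Bergman spaces and the Hardy space, and is continued at $s=0$ by the Dirichlet space. Arazy and Fisher~\cite{AF1,AF2} found that these spaces are rigid. Under mild assumptions, a Hilbert space of holomorphic functions in which the $U_s(\phi)$ are merely \emph{uniformly bounded} is one of the expected spaces, so that the action is unitary for an equivalent norm.

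The picture is similar on an irreducible symmetric domain $D$ of rank $r$ and Peirce constant $a$. Set
\[
s_0=\frac{a(r-1)}2.
\]
There is a non-zero invariant RKHS exactly when $s$ lies in the Wallach set $\{0,a/2,\dots,s_0\}\cup(s_0,\infty)$, cf.~\cite{VR,Wallach}. There are Dirichlet-type spaces for $s\in s_0-\N$, cf.~\cite{FK90}, and bounded actions give nothing more, cf.~\cite{AF2,Calzi}. Calzi and Peloso~\cite{CP} set out to describe all these spaces on the realization of $D$ as a Siegel domain. They showed that on the Siegel upper half-space the \emph{affine} biholomorphisms already essentially determine them, and deduced the rigidity under bounded actions. Calzi~\cite{Calzi} carried the affine theory over to tube domains, and pointed out that on the remaining Siegel domains the invariant spaces do not always have a clear description.

The natural setting for these questions is that of vector bundles. Indeed, the Dirichlet space of the ball is, modulo constants, a RKHS of holomorphic $1$-forms, and every irreducible lowest weight module is a space of holomorphic sections. Let $G$ be the universal covering of the M\"obius group of $D$, and $K$ the stabilizer of a point. An irreducible unitary representation $\tau$ of $K$ defines a homogeneous bundle, and a representation $U_\tau$ of $G$ in the space $\Hol(D,\tau)$ of its holomorphic sections. The $K$-finite sections form a module $\Pc_\tau$, which has a unique irreducible submodule $\Mc_\tau$. The $\tau$ for which $\Mc_\tau$ is unitarizable were determined by Enright, Howe, and Wallach~\cite{EHW} and by Jakobsen~\cite{Jak}.

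Much less is known about uniformly bounded representations. Non-unitarizable ones exist~\cite{KS}. In real rank one they fill a strip of principal series, cf.~\cite{Cowling,ACD}, and for the ball the existence statement below is close to these results. In higher rank we know of no classification of the uniformly bounded lowest weight modules beyond the scalar case.

We give such a classification for all $D$ and all $\tau$. It depends on a single number $s(\tau)$, the smallest eigenvalue in $\tau$ of the coroot of a long non-compact root. For the scalar action $U_s$, this number is $s$.

\begin{teo*}
Let $\tau$ be an irreducible unitary representation of $K$.
\begin{enumerate}
\item If $s(\tau)>s_0$, then there is a largest affinely invariant RKHS $\Ac_\tau\subseteq\Hol(D,\tau)$, and the whole of $G$ acts boundedly in it. The RKHS in which $G$ acts boundedly are the closures in $\Ac_\tau$ of the submodules of $\Pc_\tau$.
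\item If $s(\tau)\le s_0$, then every RKHS in which $G$ acts boundedly has an equivalent $G$-invariant norm.
\end{enumerate}
In particular, $\Mc_\tau$ is the Harish-Chandra module of a uniformly bounded representation of $G$ in a Hilbert space if and only if $\Mc_\tau$ is unitarizable or $s(\tau)>s_0$. This representation is unique up to similarity.
\end{teo*}

The space $\Ac_\tau$ is given by an explicit Fourier--Laplace integral (Definition~\ref{def:A}). For scalar functions, every $s>s_0$ is a point of unitarity, and this is why rigidity holds. For other $\tau$ unitarity usually begins later, and the whole gap is filled by uniformly bounded representations which are not similar to unitary ones. For instance, take $G=\widetilde{\mathrm{Sp}}(r,\R)$, $r\ge2$, and $\tau$ of highest weight $\tau_1\ge\dots\ge\tau_r$ with $\tau_{r-1}\ge\tau_r+2$. Then $\Mc_\tau$ is unitarizable exactly for $\tau_r\ge r-1$, and uniformly bounded exactly for $\tau_r>(r-1)/2$. The theorem also describes the scalar Dirichlet-type spaces on Siegel domains, whether of tube type or not (Corollary~\ref{cor:dir}).

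Concerning the methods, we take from~\cite{CP} the idea of averaging over a solvable transitive group of affine maps and then comparing kernels. Scalar kernels invariant under such groups were classified by Ishi~\cite{Ishi}, and operator-valued Laplace integrals of the kind we use go back to~\cite{GK,Clerc}. The main task is to control one further subgroup $SL_2(\R)$, which generates $G$ together with the affine maps. In rank one we construct a second norm, invariant under this subgroup, and show that it is equivalent to the first. In higher rank we reduce to rank one by splitting off an oscillator representation, as in the theta decomposition of Jacobi forms~\cite{EZ}. For $s(\tau)\le s_0$ we argue in the spirit of Howe's theory of rank~\cite{Howe}: a determinantal identity forces the same subgroup to act unitarily.

The paper is organized as follows. Section~\ref{sec:2} collects the background. In Section~\ref{sec:3} we construct $\Ac_\tau$. Its M\"obius invariance is proved in Section~\ref{sec:4} for $r=1$ and in Section~\ref{sec:5} for $r>1$. Section~\ref{sec:6} deals with the case $s(\tau)\le s_0$, and Section~\ref{sec:7} contains the classification and its consequences.

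\section{Preliminaries}\label{sec:2}

\subsection{Groups of Automorphisms}\label{sec:2:1}

For the structure theory recalled here, see~\cite{Satake,FK94}. We write
\[
D=\{(\zeta,z)\in E\times F_\C\colon \Im z-\Phi(\zeta,\zeta)\in\Omega\}.
\]
Here $\Omega$ is the cone of a simple Euclidean Jordan algebra $F$, with scalar product $\mathrm{tr}(xy)$, Jordan frame $e_1,\dots,e_r$, and identity $e$, and $\Phi$ is an $\Omega$-positive hermitian map on $E$. Let $G$ be the universal covering of the identity component of $\mathrm{Aut}(D)$, and $K$ the stabilizer of $o=(0,ie)$. The group $K$ is connected, and compact modulo the centre of $G$.

The connected subgroup of affine maps is $\Aff=\Nc\rtimes L$, where $L$ acts linearly and $\Nc=E\times F$ acts by
\[
(\eta,x)\cdot(\zeta,z)=(\zeta+\eta,\ z+x+i\Phi(\eta,\eta)+2i\Phi(\zeta,\eta)).
\]
We put $K_L=K\cap L$. The Lie algebra $\gf$ of $G$ is simple, and $\gf_\C$ is an algebra of polynomial vector fields which contains the constant ones. The fields vanishing at $o$ form the subalgebra $\qf=\kf_\C\oplus\pf^-$, where $\pf^-$ consists of those vanishing to second order.

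There is a basis $\delta_1,\dots,\delta_r$ of a maximal split abelian subalgebra of $\gf$, consisting of linear fields, with $\delta_je_k=2e_k$ if $j=k$ and $\delta_je_k=0$ otherwise. If $(\eps_j)$ is the dual basis, then
\[
F=\bigoplus_{j\le k}\gf_{\eps_j+\eps_k},\qquad E=\bigoplus_j\gf_{\eps_j}.
\]
The other roots are the opposites of these and the $\eps_j-\eps_k$, $j\neq k$. Let $T\subseteq L$ be generated by the $\delta_j$ and the $\gf_{\eps_j-\eps_k}$, $j<k$. Then $L=TK_L$, and the solvable group $G_T=\Nc\rtimes T$ acts simply transitively on $D$. We denote by $M$ the centralizer of the $\delta_j$ in $K_L$; it normalizes $G_T$ and fixes the $e_j$.

Let $\slf_j=\gf_{2\eps_j}\oplus\R\delta_j\oplus\gf_{-2\eps_j}\cong\mathfrak{sl}_2(\R)$, and let $S$ be the connected subgroup with Lie algebra $\slf_r$. The Lie algebra of $\Aff$ is a maximal parabolic subalgebra, so that
\begin{equation}\label{eq:gen}
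G\text{ is generated by }\Aff\text{ and }\exp\gf_{-2\eps_r}\subseteq S.
\end{equation}

For $\ell=0,\dots,r-1$ we shall use the following connected subgroups:
\begin{itemize}
\item $\Nc_\ell$, whose Lie algebra $\nf_\ell$ is the sum of the root spaces on which $\delta_1+\dots+\delta_\ell$ is positive;
\item $L_\ell$, generated by the $\delta_j$ and the $\gf_{\eps_j-\eps_k}$ with $j,k\le\ell$;
\item $G^\ell\supseteq S$, generated by the root spaces which involve only $\eps_{\ell+1},\dots,\eps_r$.
\end{itemize}
The groups $L_\ell$ and $G^\ell$ commute and normalize $\Nc_\ell$, and $G_T=\Nc_\ell(T\cap L_\ell)(G_T\cap G^\ell)$. Both $\Nc_\ell$ and $G^\ell$ centralize $F_\ell=\bigoplus_{j\le k\le\ell}\gf_{\eps_j+\eps_k}$. The latter is a Jordan algebra with identity $e^\ell=e_1+\dots+e_\ell$, and $T\cap L_\ell$ acts simply transitively on its cone $\Omega_\ell$. The form $\langle e^\ell,[\,\cdot\,,\cdot\,]\rangle$ is non-degenerate on $\nf_\ell/F_\ell$.

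\subsection{The Cone}\label{sec:2:2}

We let $L$ act on frequencies $\xi\in F$ by $g\cdot\xi={}^tg^{-1}\xi$. Denote by $\Delta_\ell(\xi)$ the determinant of the component of $\xi$ in $F_\ell$, with $\Delta_0=1$ and $\Delta_r=\Delta$, and by $\dd^*\xi$ the invariant measure on $\Omega$. The following facts can be found in~\cite[Chapter VII]{FK94}.

The measures on $\Omega$ which are relatively invariant under $T$ are the multiples of $\prod_j(\Delta_j/\Delta_{j-1})^{s_j}\,\dd^*\xi$. Their Laplace transform is finite on $\Omega$ if and only if
\begin{equation}\label{eq:gind}
s_j>a(j-1)/2\qquad(j=1,\dots,r).
\end{equation}

The $L$-orbits in $\overline\Omega$ are $\Omega$ and the sets $\Oc_\ell$ of elements of rank $\ell<r$. Each $\Oc_\ell$ carries a relatively $L$-invariant measure $\mu_\ell$, with Laplace transform $\Delta^{-\ell a/2}$. It is concentrated on the open subset
\[
\Oc'_\ell=\{\xi\in\Oc_\ell\colon\Delta_\ell(\xi)\ne0\}.
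\]
This is the orbit of $e^\ell$ both under $T$ and under $T\cap\Nc_\ell L_\ell$. Its points are determined by their components in $F\cap\nf_\ell$.

\subsection{Homogeneous Bundles}

We need bundles which are not irreducible, since they appear in the reduction to rank one.

\begin{deff}
A \emph{type} $(\tau,V)$ is a finite-dimensional unitary representation of $K$, together with an extension of its differential to $\qf$. We denote by $\Hol(D,\tau)$ the space of smooth $f\colon G\to V$ such that $Xf=-\tau(X)f$ for every $X\in\qf$, acting as a left-invariant vector field. The group $G$ acts on it by left translations $U=U_\tau$. We set $\abs f(g\cdot o)=\abs{f(g)}$.

Let $h_j\in\kf_\C\cap\slf_{j,\C}$ be the non-zero element whose eigenvalues on the cotangent space at $o$ lie in $\{0,1,2\}$, with largest eigenvalue $2$. The $h_j$ are conjugate under $K$, and we define $s(\tau)$ as the smallest eigenvalue of $\tau(h_r)$.
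\end{deff}

These are the spaces of holomorphic sections of the homogeneous Hermitian holomorphic vector bundles on $D$, cf.~\cite{TW}. The irreducible types are the irreducible unitary representations of $K$, extended by $\tau(\pf^-)=0$. The one-dimensional type $\tau_s$ with $\tau_s(h_r)=s$ gives the scalar action $U_s$.

In the bounded realization, the space $\Pc_\tau$ of $K$-finite sections consists of the $V$-valued polynomials, and $\gf_\C$ acts by operators which include all constant derivatives. If $\tau$ is irreducible, every non-zero submodule therefore contains the submodule $\Mc_\tau$ generated by the constants. The $\Mc_\tau$ are all the irreducible lowest weight Harish-Chandra modules on which the centre of $G$ acts unitarily.

\begin{lem}\label{lem:triv}
One may identify $\Hol(D,\tau)$ with the space of holomorphic functions $D\to V$ in such a way that $U(g)f=\sigma(g)f\circ g^{-1}$ for $g\in\Aff$. Here $\sigma$ is the representation of $\Aff$ with $\dd\sigma(X)=\tau(X-X(o))$, and $X(o)$ is regarded as a constant field. In addition:
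\begin{enumerate}
\item[(i)] $\sigma=\tau$ on $K_L$, and $\sigma(\eta,x)=\ee^{\beta(\eta)}$ on $\Nc$, where $\beta$ is antilinear and its values are commuting nilpotent operators;
\item[(ii)] the operators $\alpha_j=-\dd\sigma(\delta_j)$ commute, and $\tau(h_j)=\ee^{N_j}\alpha_j\ee^{-N_j}$ for some $N_j$ with $[\alpha_j,N_j]=2N_j$. Thus, $\alpha_j$ is diagonalizable, with smallest eigenvalue $s(\tau)$.
\end{enumerate}
\end{lem}

\begin{proof}
The constant fields commute, so their action on sections is a flat holomorphic connection on the convex domain $D$. We trivialize the bundle by parallel transport from $o$. An affine field $X$ normalizes the constant fields, so that it acts with a constant multiplier. Evaluating at $o$, we see that this multiplier is $\tau(X-X(o))$.

For $\eta\in E$, the field $X-X(o)$ is $(0,2i\Phi(\zeta,\eta))$. These fields commute, are antilinear in $\eta$, and shift the weights of the $\delta_j$. This proves (i). The fields $-(\delta_j-\delta_j(o))$ and $h_j$ lie in the two-dimensional algebra $\qf\cap\slf_{j,\C}$ and have the same linear part at $o$. Hence they are conjugate under $\exp(\pf^-\cap\slf_{j,\C})$, and (ii) follows.
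\end{proof}

\subsection{Reproducing Kernels}

By a RKHS we mean a Hilbert space $H$ which embeds continuously in $\Hol(D,\tau)$. It is \emph{$G'$-bounded}, for a subgroup $G'$, if $U$ induces a uniformly bounded representation of $G'$ in $H$.

\begin{lem}\label{lem:ker}
The following hold:
\begin{enumerate}
\item[(i)] a $G_T$-bounded RKHS has an equivalent $G_T$-invariant Hilbert norm;
\item[(ii)] a $G_T$-invariant sesquiholomorphic kernel $\Kc$ is determined by $\Kc(o,o)\in\Lin(V)$. It is invariant under a subgroup $G'\supseteq G_T$ if and only if $\Kc(o,o)$ commutes with $\tau(G'\cap K)$;
\item[(iii)] if $H$ is a RKHS and $U(G)H\subseteq H$, then $U$ induces a continuous representation in $H$. It is bounded if $G_T$ and the centre of $G$ act boundedly.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), average the scalar product with an invariant mean on the solvable group $G_T$, as in~\cite{CP}. For (ii), a sesquiholomorphic kernel is determined by its values on the diagonal, and $G'=G_T(G'\cap K)$.

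In (iii), each $U(g)$ is bounded by the closed graph theorem. The function $\norm{U(\,\cdot\,)}$ is lower semi-continuous and submultiplicative, hence locally bounded by Baire's theorem. Point evaluations then give weak continuity, and so strong continuity. The last assertion follows from $G=G_TK$.
\end{proof}

If $\tau$ is irreducible, the representation in (iii) is admissible. Thus $H\cap\Pc_\tau$ is a submodule which is dense in $H$, and it contains $\Mc_\tau$ unless $H=\{0\}$.

\section{Affinely Invariant Reproducing Kernel Hilbert Spaces}\label{sec:3}

Choose coordinates on $E$ so that $2\langle e,\Phi(\zeta,\eta)\rangle=\zeta\cdot\bar\eta$, and write $\beta(\eta)=\sum_k\bar\eta_k\beta_k$. Let $\Fc$ be the Fock space on $E$ with kernel $\ee^{\zeta\cdot\bar\eta}$. The group $\Nc$ acts unitarily and irreducibly on it by
\[
\phi\mapsto\ee^{-i\langle e,x\rangle+\zeta\cdot\bar\eta-\abs\eta^2/2}\phi(\zeta-\eta),
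\]
and we let $K_L$ act on $\Fc\otimes V$ by $\phi\mapsto\tau(k)\phi\circ k^{-1}$. Define
\[
\Lambda=\exp\Big(\sum\nolimits_k\beta_k\partial_{\zeta_k}\Big),\qquad(\iota\phi)(\zeta,z)=\ee^{i\langle e,z\rangle}(\Lambda\phi)(\zeta).
\]
The series defining $\Lambda$ is finite. The operator $\Lambda$ is invertible, commutes with $K_L$ and with translations, and satisfies $\Lambda\zeta_k=(\zeta_k+\beta_k)\Lambda$. By Lemma~\ref{lem:triv}, $\iota\colon\Fc\otimes V\to\Hol(D,\tau)$ is therefore injective and intertwines the actions of $\Nc\rtimes K_L$.

\begin{deff}\label{def:A}
Let $\tau$ be a type with $s(\tau)>s_0$, and let $\dd t$ be a left Haar measure on $T$. We define $\Ac_\tau$ as the space of the sections
\[
\Ec\psi=\int_TU(t)\,\iota\psi(t)\,\dd t,\qquad\psi\in L^2(T;\Fc\otimes V),
\]
with $\norm{\Ec\psi}=\norm\psi$.
\end{deff}

The integrand has frequency $\xi=t\cdot e$, and $\dd t$ corresponds to $\dd^*\xi$. On a tube domain, for example, $\Ec\psi(z)=\int_\Omega\ee^{i\langle\xi,z\rangle}\sigma(t)\psi(t)\,\dd^*\xi$.

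\begin{prop}\label{prop:A}
Assume that $s(\tau)>s_0$. Then $\Ac_\tau$ is a well-defined RKHS. It is dense in $\Hol(D,\tau)$, and $\Aff$ and the centre of $G$ act unitarily in it.

The $G_T$-invariant sesquiholomorphic kernels are the kernels $\Kc_B$ of the operators $\Ec(I\otimes B)\Ec^*$, $B\in\Lin(V)$. Every $G_T$-bounded RKHS is a closed subspace of $\Ac_\tau$, with an equivalent norm.
\end{prop}

\begin{proof}
If $\xi=t\cdot e$ has eigenvalues $\xi_j$, then $\sigma(t)\in\tau(K_L)\prod_j\xi_j^{\alpha_j/2}\,\tau(K_L)$ by the Cartan decomposition of $L$. Hence
\[
\norm{\sigma(t)}^2\le C\Delta(\xi)^{s(\tau)}(1+\abs\xi)^C.
\]
By~\eqref{eq:gind}, $\int_T\norm{\sigma(t)}^2\ee^{-2\langle t\cdot e,e\rangle}\,\dd t$ is finite. The integral $\Ec\psi(o)$ thus converges absolutely and is bounded by $C\norm\psi$.

For $n\in\Nc$, the operator $U(n)$ amounts to letting $t^{-1}nt$ act on $\psi(t)$. For $g\in L$, write $gt=t'k$ with $t'\in T$ and $k\in K_L$. Then $U(g)$ amounts to letting $k$ act on $\psi(t)$ and to the change of variables $t\mapsto t'$, which preserves $\dd^*\xi$. These operations are unitary. Since $\Aff$ is transitive, the integral converges locally uniformly on $D$. The map $\Ec$ is injective by the uniqueness of Fourier transforms in $\mathrm{Re}\,z$. The centre acts by unitary operators on $V$ which commute with $\sigma$, hence unitarily in $\Ac_\tau$.

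A continuous functional on $\Hol(D,\tau)$ which vanishes on $\Ac_\tau$ vanishes on $\ee^{i\langle\xi,z\rangle}\phi(\zeta)$ for every $\xi\in\Omega$ and every polynomial $\phi$. By analytic continuation in $\xi$ it vanishes on all polynomials, hence identically, as $D$ is convex.

Finally, $I\otimes B$ commutes with $G_T$, so that $\Kc_B$ is invariant. The map $B\mapsto\Kc_B$ is injective, because $\Ec$ is injective and $\Ec^*$ has dense range. By Lemma~\ref{lem:ker}(ii) and a dimension count, it is onto the space of invariant kernels. The kernel $\Kc_B$ is positive if and only if $B\ge0$, and its space is then $\Ec L^2(T;\Fc\otimes BV)$, with an equivalent norm. We conclude by Lemma~\ref{lem:ker}(i).
\end{proof}

\section{M\"obius Invariance for \texorpdfstring{$r=1$}{r=1}}\label{sec:4}

In this section $D=\{(\zeta,z)\in\C^n\times\C\colon\Im z>\abs\zeta^2\}$ and $s_0=0$, and we write $\alpha=\alpha_1$. We begin with the half-plane, where the following result is close to the theory of~\cite{KM}.

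\begin{prop}\label{prop:half}
If $n=0$ and $s(\tau)>0$, then $\Ac_\tau$ has an equivalent $G$-invariant norm.
\end{prop}

\begin{proof}
We compute matrices and adjoints in a basis of eigenvectors of $\alpha$, with eigenvalues $\lambda_i>0$. Up to a constant, $\Kc_B(o,o)$ has entries $c_{ij}B_{ij}$, where
\[
c_{ij}=\int_0^\infty\xi^{(\lambda_i+\lambda_j)/2}\ee^{-2\xi}\,\frac{\dd\xi}\xi>0.
\]
By Lemma~\ref{lem:triv}, $K$ acts on $V$ by the operators $u\,\ee^{i\theta\alpha}u^{-1}$, where $u=\ee^{N_1}$. For $R>0$, choose $B_R$ so that $\Kc_{B_R}(o,o)=uR^{2\alpha}u^*$. This matrix is $K$-invariant, so that $\Kc_{B_R}$ is $G$-invariant by Lemma~\ref{lem:ker}(ii).

Now $R^{-\alpha}uR^\alpha=\exp(R^{-2}N_1)\to I$ as $R\to\infty$. Entrywise division by $(c_{ij})$ commutes with multiplication by $R^{-\alpha}$ on both sides. Hence $R^{-\alpha}B_RR^{-\alpha}$ tends to the diagonal matrix with entries $1/c_{ii}$. For large $R$, then, $B_R$ is positive definite, and $\Kc_{B_R}$ is the kernel of an equivalent norm on $\Ac_\tau$.
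\end{proof}

For $n>0$ there is in general no equivalent $G$-invariant norm. We look instead for one which is invariant under $S$.

\begin{prop}\label{prop:ball}
If $r=1$ and $s(\tau)>0$, then $U(G)\Ac_\tau\subseteq\Ac_\tau$.
\end{prop}

\begin{proof}
We may assume that $n>0$. By~\eqref{eq:gen}, it suffices to consider $S$, which acts by
\[
(\zeta,z)\mapsto\Big(\frac\zeta{cz+d},\frac{a'z+b}{cz+d}\Big),\qquad a'd-bc=1.
\]
Write $z=x+iy$ and $\rho=y-\abs\zeta^2$. The function $\rho/y$ is $S$-invariant.

\textsc{Step I.} The rotations $\zeta\mapsto\ee^{i\theta}\zeta$ form a one-parameter subgroup of $K_L$ which commutes with $S$. Let $W_k$ be the space of polynomials $\C^n\to V$ on which they act by $\ee^{-ik\theta}$. The spaces $W_k$ are finite-dimensional and $\Lambda$-invariant, and $k$ runs through a finite union of translates of $\N$. Accordingly, $\Ac_\tau$ is the orthogonal sum of the spaces $\Ac^k=\Ec L^2(T;W_k)$.

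The space $\Hol(\C_+,W_k)\subseteq\Hol(D,\tau)$ is $S$-invariant, and the action of $S$ is semilinear over the holomorphic functions of $z$. It is therefore the space of sections of an $S$-homogeneous bundle on $\C_+$. The stabilizer of $i$ preserves the norm $(\int_{\abs\zeta<1/2}\abs\phi^2(\zeta,i)\,\dd\zeta)^{1/2}$ on the fibre, so that this bundle comes from a type. For this type, the role of $\alpha$ is played by
\[
\widetilde\alpha=\alpha+\sum\nolimits_j\zeta_j\partial_{\zeta_j},
\]
whose eigenvalues are positive. Definition~\ref{def:A} then produces the space $\Ac^k$, up to an equivalent norm. By Proposition~\ref{prop:half}, $S$ acts boundedly in each $\Ac^k$. It remains to find a bound which is uniform for large $k$.

\textsc{Step II.} Regard a polynomial $\phi\colon\C^n\to V$ as a section independent of $z$, so that $\abs\phi(\zeta,z)=\abs{\rho^{\alpha/2}\ee^{-\beta(\zeta)}\phi(\zeta)}$. Set
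\[
Q_\phi(y)=\int_{\abs\zeta^2<y}\abs\phi^2(\zeta,iy)\,\frac{\dd\zeta}\rho,
\]
\[
N(\phi)^2=\int_0^\infty Q_\phi(y)\ee^{-2y}\,\dd y,\qquad N'(\phi)^2=\int_0^\infty Q_\phi(y)\ee^{-2y}\,\frac{\dd y}{y^{n+1}}.
\]
Since $s(\tau)>0$, $N(\phi)$ is finite, also for exponential polynomials $\phi$. It is an $\Nc$-invariant Hilbert norm of the section $\ee^{iz}\phi$. Hence the creation and annihilation operators of $\Fc$ are mutually adjoint for the norm $N(\Lambda\,\cdot\,)$. This norm is then the tensor product of the Fock norm with a norm on $V$, so that
\begin{equation}\label{eq:N}
N(\Lambda\phi)\asymp\norm\phi_{\Fc\otimes V}.
\end{equation}

We claim that, uniformly for large $k$ and $\phi\in W_k$,
\begin{equation}\label{eq:NN}
k^{n+1}N'(\phi)^2\asymp N(\phi)^2.
\end{equation}
By homogeneity, $Q_\phi(y)=y^{n-1}Q_{y^{\widetilde\alpha/2}\phi}(1)$. The eigenvalues of $\widetilde\alpha-k$ on $W_k$ lie in a finite set independent of $k$. Thus $Q_\phi(kv)=v^kP(v)$, where $P\ge0$ lies in a fixed finite-dimensional space spanned by real powers of $v$. Fix a norm on this space, and put $\omega_k(v)=(2v\ee^{1-2v})^k$. We have to show that
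\[
\int_0^\infty P\,\omega_k\,v^{-n-1}\,\dd v\asymp\int_0^\infty P\,\omega_k\,\dd v.
\]
The integrands are comparable on $[1/4,1]$, and the remaining parts of both integrals are $O(\ee^{-ck}\norm P)$. On the other hand, $\omega_k\ge c$ for $\abs{v-1/2}\le k^{-1/2}$. Since the Taylor polynomials at $1/2$ of some fixed order separate the elements of our space, the integral of $P$ over this interval is at least $ck^{-C}\norm P$. The tails are therefore negligible, and~\eqref{eq:NN} follows.

\textsc{Step III.} The measure $\rho^{-n-2}\,\dd\zeta\,\dd x\,\dd y$ is $G$-invariant. Consequently,
\[
I(f)=\int_D\abs f^2\Big(\frac\rho y\Big)^{n+1}\rho^{-n-2}\,\dd\zeta\,\dd x\,\dd y
\]
is $S$-invariant. Take $f=\Ec\psi\in\Ac^k$. Plancherel's theorem in $x$, followed by the substitution $(\zeta,y)\mapsto(\xi^{1/2}\zeta,\xi y)$ at the frequency $\xi$, gives
\[
I(f)=c\int_TN'(\Lambda\psi(t))^2\,\dd t.
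\]
By~\eqref{eq:N} and~\eqref{eq:NN}, $k^{n+1}I(f)\asymp\norm f^2$ uniformly for large $k$. So $S$ acts in the $\Ac^k$ with a uniform bound, and hence it preserves their orthogonal sum.
\end{proof}

\section{M\"obius Invariance for \texorpdfstring{$r>1$}{r>1}}\label{sec:5}

Assume that $r>1$. Let $G'$ be the universal covering of $G^{r-1}$, and set
\[
R=\Nc_{r-1}\rtimes(T\cap L_{r-1}),\qquad J=R\rtimes G'.
\]
The orbit $D'=G'\cdot o$ is a Siegel domain of rank one, whose M\"obius group is covered by $G'$. We use primes for the objects attached to it, so that $G_T=R\rtimes G'_T$, $h'_1=h_r$, and $K'$ is the stabilizer of $o$ in $J$.

The orbit $R\cdot o$ is open in the fibre through $o$ of the linear projection onto the coordinates in $\gf_{\eps_r}\times\C e_r$. In particular, it is a complex submanifold. Let $\rf$ be the Lie algebra of $R$, and $\qf_R=\qf\cap\rf_\C$. Counting dimensions, we see that $\rf_\C=\qf_R\oplus\overline{\qf_R}$, and that the fields in $\rf_\C\oplus\gf'_\C$ vanishing at $o$ form the algebra $\qf_R\oplus\qf'$. Since $J$ is transitive, we may identify $\Hol(D,\tau)$ with the space of smooth $f\colon J\to V$ such that $Xf=-\tau(X)f$ for $X\in\qf_R\oplus\qf'$.

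Let $(\pi_0,\Hc_0)$ be the unitary representation of $G$ at the point $s_0$ of the Wallach set, that is, the completion of $\Mc_{\tau_{s_0}}$. A vector $\psi_0$ spanning its lowest $K$-type is an eigenvector of $\overline\qf$, and $\dd\pi_0(h_r)\psi_0=s_0\psi_0$. By Vergne and Rossi~\cite{VR}, as a representation of $\Aff$,
\[
\Hc_0=\int_{\Oc_{r-1}}^\oplus\Fc_\xi\,\dd\mu_{r-1}(\xi),
\]
where $\Fc_\xi$ is the Fock representation of $\Nc$ attached to the semi-definite form $\langle\xi,\Phi\rangle$.

\begin{lem}\label{lem:H0}
The following hold:
\begin{enumerate}
\item[(i)] $\Hc_0$ is irreducible under $R$;
\item[(ii)] if $s(\tau)>s_0$, then $\Ac_\tau$ is a multiple of $\Hc_0$ under $R$;
\item[(iii)] the $K'$-finite vectors in $\Hc_0$ are of class $C^1$ for $G'$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The group $F\cap R$ separates the points of $\Oc'_{r-1}$, so that an operator commuting with $R$ is decomposable. For $\xi\in\Oc'_{r-1}$, the space $\bigoplus_{j<r}\gf_{\eps_j}$ is a complement of the radical of $\langle\xi,\Phi\rangle$. Hence $\Nc\cap R$ is irreducible on $\Fc_\xi$, and our operator is the multiplication by a function of $\xi$. This function is constant, because $T\cap R$ is transitive on $\Oc'_{r-1}$.

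(ii) In both spaces the spectral measure of $F_{r-1}$ is concentrated on $\Omega_{r-1}$, which is a free orbit of $T\cap L_{r-1}$. By Mackey's imprimitivity theorem, both representations are induced from representations of $\Nc_{r-1}$ with central character $e^{r-1}$. By the Stone--von Neumann theorem, they are multiples of one irreducible representation (cf.~\cite[Chapter 6]{Folland}). Now use (i).

(iii) The spectrum of $\dd\pi_0(h_r)$ is contained in $s_0+\N$. Under $S$, then, $\Hc_0$ is a sum of lowest weight representations, and only finitely many inequivalent ones contain a given weight. The eigenvectors of $h_r$ are therefore smooth for $S$. It remains to note that $\kf'$ and the $K'$-conjugates of $\slf_r$ span $\gf'$.
\end{proof}

For a type $(\tau,V)$, let $W$ be the space of bounded operators $w\colon\Hc_0\to V$ such that
\[
w\,\dd\pi_0(X)=\tau(X)\,w\qquad(X\in\qf_R)
\]
on smooth vectors. Since $K'$ normalizes $\qf_R$, it acts on $W$ by $w\mapsto\tau(k)w\pi_0(k)^{-1}$.

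\begin{lem}\label{lem:FJ}
The formula $\tau'(Y)w=\tau(Y)w-w\,\dd\pi_0(Y)$, $Y\in\qf'$, defines a type $(\tau',W)$ on $D'$, with $s(\tau')\ge s(\tau)-s_0$ if $W\ne\{0\}$. For $\psi\in\Hc_0$ and $\phi\in\Hol(D',\tau')$, set
\[
\Theta(\psi\otimes\phi)(vg)=\phi(g)\,\pi_0(vg)^{-1}\psi\qquad(v\in R,\ g\in G').
\]
Then $\Theta$ is a $J$-equivariant map into $\Hol(D,\tau)$, where $R$ acts trivially on $\phi$. Every continuous $R$-equivariant map $\Hc_0\to\Hol(D,\tau)$ equals $\Theta(\,\cdot\otimes\phi)$ for a unique $\phi$.
\end{lem}

\begin{proof}
Suppose that $w\in W$ and $w\psi_0=0$. Since $U(\rf_\C)=U(\qf_R)U(\overline{\qf_R})$ for the enveloping algebras, all derivatives of the analytic function $v\mapsto w\pi_0(v)\psi_0$ vanish at the identity of $R$. By Lemma~\ref{lem:H0}(i), $w=0$. Thus $w\mapsto w\psi_0$ embeds $W$ in $\tau\otimes\tau_{-s_0}$, as a representation of $K'$. So $W$ is finite-dimensional and unitary, and the eigenvalues of $h_r$ on it are at least $s(\tau)-s_0$.

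It follows that the ranges of the $w^*$ consist of $K'$-finite vectors. By Lemma~\ref{lem:H0}(iii), $w\,\dd\pi_0(Y)$ extends to a bounded operator. For $X\in\qf_R$ we have $[Y,X]\in\qf_R$, whence
\[
(\tau'(Y)w)\,\dd\pi_0(X)=\tau(Y)\tau(X)w-\tau(X)w\,\dd\pi_0(Y)-\tau([Y,X])w=\tau(X)\,\tau'(Y)w.
\]
Therefore $\tau'$ is a type.

Take any smooth $\phi\colon G'\to W$ and a smooth vector $\psi$, and define $f=\Theta(\psi\otimes\phi)$ by the same formula. Then $Xf=-\tau(X)f$ for $X\in\qf_R$, by the definition of $W$, while for $Y\in\qf'$
\begin{equation}\label{eq:CR}
(Yf+\tau(Y)f)(vg)=(Y\phi+\tau'(Y)\phi)(g)\,\pi_0(vg)^{-1}\psi.
\end{equation}
Thus $f\in\Hol(D,\tau)$ when $\phi\in\Hol(D',\tau')$, and by continuity this holds for every $\psi$. Equivariance is clear from the formula.

Conversely, given an $R$-equivariant map $\mathcal T$, we must set $\phi(g)\psi=(\mathcal T\pi_0(g)\psi)(g)$. Then $\phi(g)\pi_0(v)^{-1}\psi=(\mathcal T\pi_0(g)\psi)(gv)$ for $v\in R$. Differentiating in $v$, we find that $\phi(g)\in W$. The function $\phi$ is smooth because $\phi(\,\cdot\,)\psi_0$ is, and $\mathcal T=\Theta(\,\cdot\otimes\phi)$. By~\eqref{eq:CR}, $\phi\in\Hol(D',\tau')$.
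\end{proof}

\begin{teo}\label{teo:suff}
Let $D$ have any rank, and let $\tau$ be any type with $s(\tau)>s_0$. Then $\Ac_\tau$ is $G$-bounded and contains $\Pc_\tau$.
\end{teo}

\begin{proof}
We first show that $U(G)\Ac_\tau\subseteq\Ac_\tau$. By Proposition~\ref{prop:ball}, we may assume that $r>1$.

Let $H'$ be a RKHS in $\Hol(D',\tau')$. Since $W$ is finite-dimensional, $\Theta$ extends continuously to the Hilbert tensor product $\Hc_0\otimes_2H'$. Its image, with the quotient norm, is a RKHS on $D$. The group $G_T$ acts unitarily in it if $G'_T$ acts unitarily in $H'$.

Since $s(\tau')>0$, we may take $H'=\Ac_{\tau'}$. Proposition~\ref{prop:A} gives
\[
\Theta(\Hc_0\otimes_2\Ac_{\tau'})\subseteq\Ac_\tau.
\]
Next, take for $H'$ the Hilbert space $\Hom_R(\Hc_0,\Ac_\tau)$. By Lemma~\ref{lem:FJ}, it is a RKHS in $\Hol(D',\tau')$. The group $G'_T$ acts unitarily in it, by $\mathcal T\mapsto U(g)\mathcal T\pi_0(g)^{-1}$. Hence $H'\subseteq\Ac_{\tau'}$, by Proposition~\ref{prop:A} on $D'$. By Lemma~\ref{lem:H0}(ii),
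\[
\Ac_\tau=\Theta(\Hc_0\otimes_2H')\subseteq\Theta(\Hc_0\otimes_2\Ac_{\tau'}).
\]
So $\Ac_\tau=\Theta(\Hc_0\otimes_2\Ac_{\tau'})$. By Proposition~\ref{prop:ball}, this space is preserved by $G'$, hence by $S$, and hence by $G$ thanks to~\eqref{eq:gen}.

Lemma~\ref{lem:ker}(iii) now shows that $\Ac_\tau$ is $G$-bounded. It is dense in $\Hol(D,\tau)$ and stable under the $K$-isotypic projectors, which have finite rank. It therefore contains $\Pc_\tau$.
\end{proof}

\section{Invariant Spaces for \texorpdfstring{$s(\tau)\le s_0$}{s(tau)<=s0}}\label{sec:6}

\begin{teo}\label{teo:nec}
Let $\tau$ be irreducible, with $s(\tau)\le s_0$, and let $H\subseteq\Hol(D,\tau)$ be a $G$-bounded RKHS. Then $H$ has an equivalent $G$-invariant Hilbert norm.
\end{teo}

\begin{proof}
Assume that $H\ne\{0\}$. The centre of $G$ acts by unimodular scalars. By Lemma~\ref{lem:ker}(i) and a further average over $M$, we may assume that $MG_T$ acts unitarily.

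Let $\Ps$ be the spectral measure of $F$, so that $U(x)=\int\ee^{-i\langle\xi,x\rangle}\,\dd\Ps(\xi)$ for $x\in F$. For $g\in L$ and a Borel set $Z$, we have $U(g)\Ps(Z)U(g)^{-1}=\Ps(g\cdot Z)$. By Bochner's theorem, the kernel of $H$ satisfies
\[
\Kc((0,z),(0,z'))=\int\ee^{i\langle\xi,z-\overline{z'}\rangle}\,\dd m(\xi)
\]
for a positive $\Lin(V)$-valued measure $m$. The subspace $\Ps(Z)H$ corresponds in the same way to $\chi_Zm$. This subspace is $\Nc$-invariant, so that $\Ps$ and $m$ have the same null sets.

By dilation invariance, $\Kc((0,iRy),(0,iRy))$ grows at most polynomially as $R\to\infty$, for each $y\in\Omega$. Hence $m$ is concentrated on $\overline\Omega$. For $g\in L$, put $g\cdot m=\sigma(g)(g_*m)\sigma(g)^*$. Since $H$ is $G$-bounded,
\begin{equation}\label{eq:m}
g\cdot m\le Cm\quad(g\in L),\qquad g\cdot m=m\quad(g\in MT).
\end{equation}

\textsc{Step I.} We prove that $m(\Omega)=0$. Otherwise, the values $f(0,z)$ with $f\in\Ps(\Omega)H$ span a non-zero subspace $V'$ of $V$, which is $\sigma(L)$-invariant. It is also $\beta(E)$-invariant. Indeed, the field $(0,2i\Phi(\zeta,\eta))$ lies in the complexified Lie algebra of $\Nc$, and along $\zeta=0$ it acts on sections by $\beta(\eta)$.

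The fields in $\gf_\C$ which vanish at $o$ and are affine form a Levi factor of $\qf$, which acts irreducibly on $V$. The fields $X-X(o)$, with $X$ in the Lie algebra of $\Aff$, span a parabolic subalgebra of it. Its Levi factor comes from $L$, and its nilradical acts by $\beta(E)$. The common kernel $V_0$ of $\beta(E)$ is therefore $L$-irreducible. As $V'$ meets $V_0$, it contains $V_0$.

The operators $\beta(\eta)$ never raise the eigenvalues of $\alpha_r$. So the eigenspace of $\alpha_r$ for $s(\tau)$ is $\beta(E)$-invariant, and meets $V_0$. Thus $s(\tau)$ is the smallest eigenvalue of $\alpha_r$ on $V'$.

On the other hand, the Lie algebra of $T$ never lowers these eigenvalues. By Lie's theorem, there is a non-zero functional $\nu$ on $V'$ which is an eigenvector of $T$ and satisfies $\nu\alpha_r=s(\tau)\nu$. The scalar measure $\nu(\chi_\Omega m)\nu^*$ is non-zero by the definition of $V'$, and has a finite Laplace transform. By~\eqref{eq:m}, it is a multiple of $\prod_j(\Delta_j/\Delta_{j-1})^{s_j}\,\dd^*\xi$ with $s_r=s(\tau)\le s_0$. This contradicts~\eqref{eq:gind}.

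\textsc{Step II.} Let $\ell<r$ be the largest index with $m(\Oc_\ell)\ne0$. By~\eqref{eq:m}, the trace of $m$ is quasi-invariant under $L$, hence equivalent to $\mu_\ell$ on $\Oc_\ell$. Therefore
\[
\Ps(\Oc_\ell)=\Ps(\{\Delta_\ell\ne0\}).
\]
The left-hand side commutes with $\Aff$. The right-hand side is a spectral projector of $F_\ell$, so that it commutes with $S$. By~\eqref{eq:gen}, its range and its kernel are $G$-invariant. They cannot both contain $\Mc_\tau$. Hence $\Ps$ is concentrated on $\Oc'_\ell$.

\textsc{Step III.} We make $L_\ell$ act unitarily as well. In the following integrals $L_\ell$ is replaced by its image in $\mathrm{Aut}(D)$, which is unimodular and acts on $\Omega_\ell$ transitively, with compact stabilizers. Choose an $M$-invariant $c\in C_c(\Omega_\ell)$, $c\ge0$, such that $\int_{L_\ell}c(\gamma\cdot\xi)^2\,\dd\gamma=1$. We regard $c$ as a function on $\Oc'_\ell$ by projecting onto $F_\ell$. Put $c_\gamma=\int c(\gamma\cdot\xi)\,\dd\Ps(\xi)$ and
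\[
\norm f'^2=\int_{L_\ell}\norm{c_1U(\gamma)f}^2\,\dd\gamma=\int_{L_\ell}\norm{U(\gamma)c_\gamma f}^2\,\dd\gamma.
\]
Since $\int\norm{c_\gamma f}^2\,\dd\gamma=\norm f^2$, this is an equivalent Hilbert norm, and it is $L_\ell$-invariant.

The groups $\Nc_\ell$ and $G_T\cap G^\ell$ act unitarily, are normalized by $L_\ell$, and commute with $c_1$. The group $M$ acts unitarily, normalizes $L_\ell$, and commutes with $c_1$. So all these groups preserve the new norm. We may thus assume that $M$, $G_T$, and $L_\ell$ act unitarily.

\textsc{Step IV.} We show that $\Aff$ now acts unitarily. Since $m$ is $T$-invariant and concentrated on the $T$-orbit $\Oc'_\ell$, we have $m=b\,\mu_\ell$ with $b$ continuous on $\Oc'_\ell$. Write $g_*\mu_\ell=\kappa(g)\mu_\ell$, and $b_0=b(e^\ell)$. If $g\in L$ fixes $e^\ell$, then~\eqref{eq:m} and continuity give
\begin{equation}\label{eq:b}
\kappa(g)\,\sigma(g)b_0\sigma(g)^*\le Cb_0.
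\end{equation}
The left-hand side equals $b_0$ when $U(g)$ is unitary.

The stabilizer of $e^\ell$ preserves the face of $\overline\Omega$ orthogonal to $e^\ell$, so that it lies in the corresponding parabolic subgroup of $L$. By the Levi decomposition, it is generated by:
\begin{itemize}
\item $M$, the stabilizer of $e^\ell$ in $L_\ell$, and the $\exp\R\delta_j$ with $j>\ell$;
\item the $\exp X$ with $X\in\gf_{\eps_j-\eps_k}$, $j>\ell$, $k\ne j$.
\end{itemize}
The generators of the first kind act unitarily. For those of the second kind, $\kappa=1$, and $\sigma(\exp tX)b_0\sigma(\exp tX)^*$ is a polynomial in $t$. It is bounded by~\eqref{eq:b}, hence constant.

The whole stabilizer therefore fixes $b_0$. The formula $b(g\cdot e^\ell)=\kappa(g)\sigma(g)b_0\sigma(g)^*$, valid for $g\in T$, then extends $b$ to $\Oc_\ell$ and shows that $m$ is $L$-invariant. Consequently $\Kc(o,o)$ commutes with $\tau(K_L)$, and Lemma~\ref{lem:ker}(ii) applies.

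\textsc{Step V.} Let $X=e_r\in\gf_{2\eps_r}$, and take $Y\in\gf_{-2\eps_r}$ with $\ad(Y)^2X=-2Y$. We identify polynomials in $\xi$ with elements of the enveloping algebra of $F$, and let $U(\gf)$ act on the space $H^\infty$ of smooth vectors.

Let $p$ be the principal minor with indices $1,\dots,\ell,r$, that is, the determinant of the Peirce subalgebra with identity $e^\ell+e_r$. Then
\[
p=\Delta_\ell X+q,
\]
where $q$ is a polynomial in $F\cap\nf_\ell$. Since $p$ is homogeneous and vanishes on $\Oc_\ell$, it annihilates $H^\infty$. So does $\ad(Y)^2p$. As $Y$ commutes with $\Delta_\ell$ and normalizes $\nf_\ell$,
\[
\ad(Y)^2p=-2\Delta_\ell Y+q',\qquad q'\in U(\nf_\ell).
\]
The anti-automorphism of $U(\gf)$ which is $-1$ on $\gf$ commutes with $\ad(Y)$, and multiplies both $p$ and $\Delta_\ell Y$ by $(-1)^{\ell+1}$. It therefore multiplies $q'$ by the same sign. Since $\Nc_\ell$ acts unitarily, and $q'=2\Delta_\ell Y$ on $H^\infty$,
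\[
\langle\Delta_\ell Yf\vert f'\rangle=(-1)^{\ell+1}\langle f\vert\Delta_\ell Yf'\rangle\qquad(f,f'\in H^\infty).
\]
The formal adjoint of $\Delta_\ell$ is $(-1)^\ell\Delta_\ell$, so that this reads
\[
\langle Yf\vert\Delta_\ell f'\rangle+\langle f\vert Y\Delta_\ell f'\rangle=0.
\]
The group $\exp(tY)$ preserves $H^\infty$ and commutes with $\Delta_\ell$. Hence $\langle U(\exp tY)f\vert U(\exp tY)\Delta_\ell f'\rangle$ does not depend on $t$.

Finally, $\Delta_\ell H^\infty$ is dense in $H$. Indeed, if $f$ is orthogonal to it, then the measure $\Delta_\ell\,\dd\langle\Ps f'\vert f\rangle$ has zero Fourier transform for every $f'\in H^\infty$. As $\Delta_\ell\ne0$ almost everywhere by \textsc{step II}, we get $f=0$. Thus $U(\exp tY)$ is unitary, and the theorem follows from~\eqref{eq:gen} and \textsc{step IV}.
\end{proof}

\section{The Classification and the Dirichlet-Type Spaces}\label{sec:7}

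\begin{teo}\label{teo:main}
Let $\tau$ be an irreducible unitary representation of $K$.
\begin{enumerate}
\item If $s(\tau)>s_0$, then the $G$-bounded RKHS in $\Hol(D,\tau)$ are, up to equivalent norms, the closures in $\Ac_\tau$ of the submodules of $\Pc_\tau$.
\item If $s(\tau)\le s_0$, then there is a non-zero $G$-bounded RKHS in $\Hol(D,\tau)$ if and only if $\Mc_\tau$ is unitarizable. It is then the unitary completion of $\Mc_\tau$, with an equivalent norm.
\item $\Mc_\tau$ is the Harish-Chandra module of a continuous uniformly bounded representation of $G$ in a Hilbert space if and only if it is unitarizable or $s(\tau)>s_0$. Any two such representations are similar.
\end{enumerate}
\end{teo}

\begin{proof}
(1) By Proposition~\ref{prop:A}, a $G$-bounded RKHS $H$ is closed in $\Ac_\tau$, and it is the closure of the submodule $H\cap\Pc_\tau$. Conversely, by Theorem~\ref{teo:suff}, $\Ac_\tau$ is a bounded admissible representation with Harish-Chandra module $\Pc_\tau$. The closure of a submodule is then $G$-invariant, and its $K$-finite vectors are the elements of that submodule.

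(2) By Theorem~\ref{teo:nec}, such a space has a $G$-invariant norm, so that $\Mc_\tau$ is unitarizable. By Lemma~\ref{lem:ker}(ii) and Schur's lemma, a $G$-invariant kernel is unique up to a constant. The converse follows from the embedding described in (3).

(3) Let $\pi$ be such a representation, and $P$ the projector onto its lowest $K$-type, which we identify with $V$. Then $v\mapsto[g\mapsto P\pi(g)^{-1}v]$ is a continuous injective intertwiner into $\Hol(D,\tau)$. Its image is a $G$-bounded RKHS whose $K$-finite part is $\Mc_\tau$. The assertion thus follows from (1) and (2).
\end{proof}

\begin{oss}
Let $D$ be biholomorphic to the unit ball of $\C^N$, $N\ge2$, and let $\tau$ be the cotangent type tensored with $\tau_s$. Then $s_0=0$ and $s(\tau)=s+1$. On the ball, the invariant kernel is
\[
(1-\langle w\vert w'\rangle)^{-s-2}\big[(1-\langle w\vert w'\rangle)\delta_{jk}+\overline{w'_j}\,w_k\big].
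\]
On the $1$-forms with linear coefficients it has the eigenvalues $s+2$ and $s$. For $-1<s<0$, therefore, $\Mc_\tau$ is uniformly bounded but not unitarizable. For $s=0$, the closed forms in $\Ac_\tau$ are the differentials of the elements of the Dirichlet space. They form a proper closed invariant subspace with no closed invariant complement, since every non-zero closed invariant subspace contains $\Mc_\tau$.

For $G=\widetilde{\mathrm{Sp}}(r,\R)$ we have $a=1$ and $s(\tau)=\tau_r$. The example in the Introduction follows by comparing Theorem~\ref{teo:main} with the list in~\cite{EHW}.
\end{oss}

We finally return to scalar functions. Take an integer $k\ge1$ and $s=s_0+1-k$. In the bounded realization, let $\bigoplus_{\mathbf m}\Pc_{\mathbf m}$, $m_1\ge\dots\ge m_r\ge0$, be the decomposition of the polynomials under $K$. Faraut and Kor\'anyi~\cite{FK90} proved that $\bigoplus_{m_r<k}\Pc_{\mathbf m}$ is a submodule for $U_s$, with irreducible and unitarizable quotient. The \emph{Dirichlet-type space} $\Dc_s$ consists of the holomorphic $f=\sum f_{\mathbf m}$ such that $\sum_{m_r\ge k}\norm{f_{\mathbf m}}^2<\infty$, for the invariant norm of this quotient. We transfer it to $D$ by the Cayley transform.

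On $D$, let $\nabla_kf(x)$ be the component in $\Pc_{(k,\dots,k)}$ of the Taylor series of $f(x+\,\cdot\,)$. This is a differential operator with constant coefficients. It is a multiple of $\Delta(\partial)^k$ on tube domains, and it is the full $k$-th derivative when $r=1$.

\begin{cor}\label{cor:dir}
Let $\tau=\Pc_{(k,\dots,k)}\otimes\tau_s$. Then $s(\tau)>s_0$ and
\[
\Dc_s=\{f\in\Hol(D)\colon\nabla_kf\in\Ac_\tau\}.
\]
The invariant seminorm of $\Dc_s$ is equivalent to $\norm{\nabla_kf}_{\Ac_\tau}$.
\end{cor}

\begin{proof}
The space $\Pc_{(k,\dots,k)}$ is spanned by $k$-th powers of polynomials which vanish on the elements of rank $<r$, and in particular on the subspace fixed by $\delta_r$. The eigenvalues of $h_r$ on it are therefore at least $k$, and $s(\tau)\ge s+k>s_0$.

The algebra $\gf_\C$ acts on Taylor series at $o$ by the same formulas as on Taylor series at the origin of the bounded realization. All polynomials of degree $<rk$ lie in the above submodule. Hence $f\mapsto\nabla_kf(o)$ vanishes on the image of $\pf^-$, and is a $\qf$-homomorphism onto $\tau$. By Frobenius reciprocity, it defines an intertwiner between $U_s$ and $U_\tau$. This intertwiner commutes with the constant fields, so that it equals $\nabla_k$. It kills the submodule and maps the quotient isomorphically onto $\Mc_\tau$.

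By the uniqueness in Theorem~\ref{teo:main}, the unitary completion of $\Mc_\tau$ is its closure in $\Ac_\tau$, with an equivalent norm. This proves that $\nabla_k\Dc_s\subseteq\Ac_\tau$ and that the seminorms are equivalent. Conversely, suppose that $\nabla_kf\in\Ac_\tau$. Its $K$-isotypic components $\nabla_kf_{\mathbf m}$ lie in $\Mc_\tau$, so that $\nabla_kf$ lies in the closure of $\Mc_\tau$. Thus $f\in\Dc_s$.
\end{proof}

\end{document}
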